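\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\VV}{{\cal V}}
\newcommand{\TT}{{\cal T}}
\newcommand{\MM}{{\cal M}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Hmol}{${\rm H}_2^{+}$}
\newcommand{\Hbar}{$\overline{\rm H}_2^{\,-}$}

\title{Lorentz and \textsf{CPT} violation in the hydrogen and antihydrogen molecular ions -- three-body sum rules and the complete $O(p^4)$ rovibrational spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests of Lorentz and \textsf{CPT} symmetry with \Hmol\ and \Hbar\ require the sensitivity of each rovibrational level to each coupling of the standard model extension (SME). We derive the first-order shifts of the para levels in the three-body problem, for all non-relativistic couplings through $O(p^4)$, without expanding in the Zeeman mixing. Exact sum rules express the anisotropic momentum moments through the known isotropic ones and three non-negative helicity moments. We reduce the proton helicity moments to fixed-nucleus electronic integrals, including the mixed electron-proton terms omitted in earlier work. This lowers the relative error in the anisotropic proton sensitivities from $O((m_e/m_p)^{1/2})$ to $O((m_e/m_p)^{3/2})$. The mixed terms depend on the rank of the coupling and enter the $O(p^4)$ vibrational and rotational coefficients at leading order. We also show that the non-relativistic couplings, with or without spin, transform among themselves under Lorentz boosts, by a law independent of mass dimension and \textsf{CPT} parity. This fixes the annual variation of every level.
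\end{abstract}

\section{Introduction}

The narrow rovibrational lines of the hydrogen molecular ion make it a natural system in which to test Lorentz and \textsf{CPT} symmetry. The $(v,N)=(1,0)\to(3,2)$ transition of \Hmol\ has been measured at the $10^{-11}$ level \cite{exp}, and comparisons with \Hbar\ in Penning traps are being planned \cite{trap}. To turn such measurements into statements about the standard model extension (SME) \cite{CK}, we need to know how strongly each coupling shifts each level.

The SME perturbation for a particle $w=e,p$ is \cite{KM}
\begin{equation}
h_w=-\VV^w(\bs p)-\bs\sigma\cdot\bs T^w(\bs p)\ ,
\end{equation}
where
\begin{align}
\VV&=\sum_{njm}p^n\,Y_{jm}(\hat{\bs p})\,\VV_{njm}\ ,\nonumber\\
\bs T&=\sum_{njm}p^n\Big[\TT^{0B}_{njm}\,\hat{\bs p}+s_j\TT^{1B}_{njm}\,\nabla_\Omega+s_j\TT^{1E}_{njm}\,\hat{\bs p}\times\nabla_\Omega\Big]Y_{jm}(\hat{\bs p})\ .
\label{VT}
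\end{align}
Here $\nabla_\Omega$ is the gradient on the unit sphere and $s_j=\sqrt{2/j(j+1)}$. This is the helicity form of \cite{KM}, with ${}_{\pm1}Y_{jm}=\mp s_j\,\hat{\bs\epsilon}_\pm\cdot\nabla_\Omega Y_{jm}$. All couplings are the non-relativistic ones, and we omit the label NR. They split as $\VV=c-a$ and $\TT=g-H$, with $a$ and $g$ \textsf{CPT} odd. Because of the Coulomb cusps, $\la p^n\ra$ diverges for $n\ge5$, so as usual \cite{KV15} we keep $n\le4$ in the level shifts.

The SME was first applied to \Hmol\ in \cite{Muller,KV15}. Vargas \cite{Vargas} treated the non-minimal couplings with harmonic nuclear motion and a spherically symmetric electron. The most complete analysis is due to Shore \cite{S1,S2,S3}, who uses the Born-Oppenheimer approximation to write the shifts as
\begin{equation}
\Delta E=V_{\rm SME}+\omega_0\big[\delta_{\rm SME}\,u-x_{\rm SME}\,u^2+B_{\rm SME}\,X-\alpha_{\rm SME}\,uX+\ldots\big]\ ,
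\label{dunham}
\end{equation}
with $u=v+\frac12$ and $X=N(N+1)$. The expansion parameter is $\lambda=1/\mu\omega_0R_0^2\sim(m_e/m_p)^{1/2}$, where $\mu=m_p/2$, $\omega_0$ is the vibration frequency and $R_0$ the bond length.

Several problems are left open in \cite{S3}. The $O(p^4)$ proton operators contain terms mixing the nuclear and electronic momenta, and these are dropped. Two calculations of the nuclear $\la P^2\ra$ disagree. The spin-dependent couplings are taken only to $O(p^2)$, and the magnetic field is assumed to be either weak or strong. Boosts are found for only a few couplings, one Lorentz tensor at a time.

We address each of these here. The main results are the level shift (\ref{master}), the exact sum rules (\ref{sumrules}), and their evaluation for the protons in (\ref{main}). The isotropic moments which enter are already known from variational three-body calculations \cite{SK,Korobov,ABK}. What is new is a way to obtain the anisotropic ones from them. These are the moments which govern sidereal variations.

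For boosts, the closest earlier result is due to Mewes \cite{Mewes}, who transformed the relativistic, spin-independent spherical couplings at each mass dimension. Atomic analyses have proceeded through the Cartesian couplings \cite{KV15,KV18}. We give a closed law for the non-relativistic couplings themselves, including spin.

Section \ref{s2} derives the sum rules. Section \ref{s3} gives the hyperfine-Zeeman shifts and the electron moments, and section \ref{s4} treats the proton moments. Boosts are described in section \ref{s5}, followed by an outlook in section \ref{s6}. Two appendices contain the non-adiabatic error estimate and the nuclear expectation values.

\section{Three-body analysis in the SME}\label{s2}

Let $|vNM\ra$ be an exact bound state of the non-relativistic Coulomb Hamiltonian in the centre-of-mass frame. Here $\bs N$ is the orbital angular momentum of all three particles. We consider the para levels, with $N$ even. The two protons then contribute equally, and their spin-dependent couplings drop out because their spins form a singlet. We use atomic units until section \ref{s5}.

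The Wigner-Eckart theorem defines moments $\MM^w_{nj}(v,N)$, for even $j\le 2N$, by
\begin{equation}
\la vNM'|\,p_w^nY_{jm}(\hat{\bs p}_w)\,|vNM\ra=\MM^w_{nj}\,\la NM'|Y_{jm}|NM\ra\ ,
\label{WE}
\end{equation}
where the matrix element on the right is that of a rigid rotor. For other $j$ both sides vanish. The part of $h_w$ of degree $n$ is a homogeneous polynomial in $\bs p$, so it contains only the orbital ranks $n,n-2,\ldots$. Odd $n$ therefore do not contribute, and besides $\MM_{00}=1$ we need five moments for each species.

The rotor expectation values $c^{(j)}_M=\la NM|P_j(\cos\theta)|NM\ra=C^{NM}_{NM,j0}\,C^{N0}_{N0,j0}$ are $c^{(0)}_M=1$ and
\begin{align}
c^{(2)}_M&=\frac{X-3M^2}{(2N-1)(2N+3)}\ ,\nonumber\\
c^{(4)}_M&=\frac34\,\frac{3X(X-2)-5(6X-5)M^2+35M^4}{(2N-3)(2N-1)(2N+3)(2N+5)}\ .
\label{cj}
\end{align}

To relate moments of different rank, we follow the helicity formalism \cite{JW} and choose the body axis along the momentum $\bs p=\bs p_w$ instead of along the bond. The operator $K=\bs N\cdot\hat{\bs p}$ commutes with $\bs p$ and $\bs N$, and has integer eigenvalues. In momentum space the state depends on $\bs p$ and one other momentum $\bs p'$, so it has the form
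\begin{equation}
\Psi=\sqrt{\frac{2N+1}{8\pi^2}}\;\sum_K D^{N*}_{MK}(\varphi,\theta,\chi)\,f_K(p,p',\hat{\bs p}\cdot\hat{\bs p}')\ .
\end{equation}
Here $(\theta,\varphi)$ give the direction of $\bs p$, and $\chi$ is the azimuth of $\bs p'$ about it.

The operator $p^nP_j(\cos\theta)$ is independent of $\chi$ and hence diagonal in $K$. The integral over three Wigner functions gives $C^{NM}_{NM,j0}\,C^{NK}_{NK,j0}=c^{(j)}_Mc^{(j)}_K/c^{(j)}_0$. Comparing with (\ref{WE}),
\begin{equation}
\MM_{nj}=\big\la\, p^n\,c^{(j)}_K/c^{(j)}_0\,\big\ra\ .
\end{equation}
From (\ref{cj}),
\begin{equation}
\frac{c^{(2)}_K}{c^{(2)}_0}=1-\frac{3K^2}{X}\ ,\qquad
\frac{c^{(4)}_K}{c^{(4)}_0}=1-\frac{10K^2}{X}+\frac{35}{3}\,\frac{K^2(K^2-1)}{X(X-2)}\ .
\end{equation}
For $N\ge2$, and for either species, we therefore have the sum rules
\begin{align}
\MM_{22}&=\MM_{20}-3G_2\ ,\nonumber\\
\MM_{42}&=\MM_{40}-3G_4\ ,\nonumber\\
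\MM_{44}&=\MM_{40}-10G_4+\tfrac{35}{3}\,\widehat G_4\ ,
\label{sumrules}
\end{align}
where
\begin{equation}
G_2=\frac{\la p^2K^2\ra}{X}\ ,\qquad G_4=\frac{\la p^4K^2\ra}{X}\ ,\qquad
\widehat G_4=\frac{\la p^4K^2(K^2-1)\ra}{X(X-2)}\ .
\label{G}
\end{equation}
These hold for any value of the mass ratio. All three quantities in (\ref{G}) are non-negative, so in particular $\MM_{n2}\le\MM_{n0}$.

The isotropic moments $\MM_{n0}=\la p^n\ra$ are known. The Hellmann-Feynman theorem gives $\MM^e_{20}=-2m_e^2\,\partial E/\partial m_e$ and $\MM^p_{20}=-m_p^2\,\partial E/\partial m_p$, and these mass derivatives were studied in \cite{SK}. The moments $\MM^w_{40}$ enter the relativistic corrections to the spectrum. They are tabulated to about ten digits in \cite{ABK} for $v\le10$ and $N\le4$.

\section{Electron SME couplings and the hyperfine-Zeeman levels}\label{s3}

As in \cite{S2,S3}, we treat the spin-rotation and Zeeman interactions within one rovibrational level, using
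\begin{equation}
H_{\rm HZ}=c_e\,\bs N\cdot\bs S+\mu_BB\,(g_eS_z-g_mN_z)\ .
\end{equation}
The $z$-axis of this experimental (\textsf{EXP}) frame lies along the field. In the basis $|M_J-\frac12,\uparrow\ra$, $|M_J+\frac12,\downarrow\ra$, and up to a constant,
\begin{equation}
H_{\rm HZ}=\frac{c_e}{2}\begin{pmatrix}M_J+{\cal B}&\rho\\ \rho&-M_J-{\cal B}\end{pmatrix},
\end{equation}
with $\rho=[(N+\frac12)^2-M_J^2]^{1/2}$ and ${\cal B}=(g_e+g_m)\mu_BB/c_e$. The eigenvectors are $(\cos\frac\Theta2,\,\sin\frac\Theta2)$, where
\begin{equation}
(\cos\Theta,\ \sin\Theta)=\pm\frac{(M_J+{\cal B},\ \rho)}{\sqrt{(M_J+{\cal B})^2+\rho^2}}\ .
\label{Theta}
\end{equation}
The stretched states have $\cos\Theta={\rm sign}\,M_J$. We take the levels to be non-degenerate, so only couplings with $m=0$ contribute.

\subsection{Spin-independent couplings}

Define
\begin{equation}
\bar c_j=\tfrac12\big(c^{(j)}_{M_J+1/2}+c^{(j)}_{M_J-1/2}\big)\ ,\qquad
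d_j=\tfrac12\big(c^{(j)}_{M_J+1/2}-c^{(j)}_{M_J-1/2}\big)\ .
\end{equation}
By (\ref{WE}), the only angular factor needed for the spin-independent couplings of either species is
\begin{equation}
C_j\equiv\la P_j\ra=\bar c_j-d_j\cos\Theta\ .
\end{equation}

For the electron, the addition theorem gives $\MM^e_{nj}$, up to $O(\lambda^2)$, as the vibrational average of $m_{nj}(R)=\la\psi|p^nP_j(\hat{\bs p}\cdot\hat{\bs R})|\psi\ra$. Here $\psi$ is the $1s\sigma_g$ wavefunction.

The $n=4$ functions were not evaluated in \cite{S3}. We can estimate them with the trial function of \cite{Muller,S1}, a sum of two $1s$ orbitals of exponent $\gamma$. Their overlap is $I=(1+x+x^2/3)e^{-x}$, with $x=\gamma R$. The momentum density is that of one orbital times $(1+\cos\bs p\cdot\bs R)/(1+I)$. In the cosine term, $p^nP_j$ acts on $I$ as $\gamma^n(-1)^{j/2}x^j(x^{-1}\partial_x)^j(-\nabla_x^2)^{(n-j)/2}$, so
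\begin{gather}
m_{40}=\gamma^4\,\frac{5+(5-3x+x^2/3)e^{-x}}{1+I}\ ,\nonumber\\
m_{42}=-\gamma^4\,\frac{x(6-x)e^{-x}}{3(1+I)}\ ,\qquad
m_{44}=\gamma^4\,\frac{x(1+x)e^{-x}}{3(1+I)}\ .
\end{gather}
For $\gamma=1.24$ and $R=2$ these are $8.0$, $-0.39$ and $0.39$. The three-body ground state has $\MM^e_{40}=6.29$ \cite{ABK}, so errors of order $30\%$ should be expected in fourth moments found from this trial function.

\subsection{Spin-dependent couplings}

To apply (\ref{WE}) we separate $\bs T$ into pieces of definite orbital rank. The vectors
\begin{equation}
\bs Y^<_{jm}=(j\,\hat{\bs p}+\nabla_\Omega)Y_{jm}\ ,\qquad
\bs Y^>_{jm}=\big((j+1)\,\hat{\bs p}-\nabla_\Omega\big)Y_{jm}
\end{equation}
are the gradients at $p=1$ of the harmonic functions $p^jY_{jm}$ and $-p^{-j-1}Y_{jm}$. Their Cartesian components thus have rank $j-1$ and $j+1$ respectively. The $0B$ and $1B$ terms of (\ref{VT}) combine into $p^n(\TT^<\bs Y^<+\TT^>\bs Y^>)/(2j+1)$, with
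\begin{equation}
\TT^<_{njm}=\TT^{0B}_{njm}+(j+1)s_j\TT^{1B}_{njm}\ ,\qquad
\TT^>_{njm}=\TT^{0B}_{njm}-js_j\TT^{1B}_{njm}\ .
\end{equation}
A polynomial of degree $n$ has no component of rank $n+2$, so $\TT^>_{n,n+1,m}=0$. For $n=0,2$ these are the coupling identities noted in \cite{S3}.

Write $y_j=\sqrt{(2j+1)/4\pi}$ and $\sigma_\perp=\sigma_x\cos\varphi+\sigma_y\sin\varphi$. The Legendre recurrences give
\begin{align}
\bs\sigma\cdot\bs Y^<_{j0}&=y_j\big[\,j\,\sigma_zP_{j-1}-\sigma_\perp\sin\theta\,P'_{j-1}\big]\ ,\nonumber\\
\bs\sigma\cdot\bs Y^>_{j0}&=y_j\big[(j+1)\,\sigma_zP_{j+1}+\sigma_\perp\sin\theta\,P'_{j+1}\big]\ .
\end{align}
The spin-flip terms need no new Clebsch-Gordan coefficients. Since $[N_+,P_l]=-e^{i\varphi}\sin\theta\,P_l'$,
\begin{equation}
\la M_J+\tfrac12|\,e^{i\varphi}\sin\theta\,P_l'\,|M_J-\tfrac12\ra=2\rho\,d_l\ .
\label{flip}
\end{equation}
In the eigenstates (\ref{Theta}), therefore,
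\begin{align}
Z_l&\equiv\la\sigma_zP_l\ra=\bar c_l\cos\Theta-d_l\ ,\nonumber\\
W_l&\equiv\la\sigma_\perp\sin\theta\,P_l'\ra=2\rho\,d_l\sin\Theta\ .
\end{align}
The $1E$ term is proportional to $(\sigma_y\cos\varphi-\sigma_x\sin\varphi)\sin\theta\,P_j'$. By (\ref{flip}) its matrix is imaginary and off-diagonal, so its expectation value vanishes at every field.

Collecting terms, the full first-order shift is
\begin{align}
\Delta E=&-\sum_{n=0,2,4}\ \sum_{j\ {\rm even}}y_j\,C_j\,\big(\MM^e_{nj}\VV^e_{nj0}+2\MM^p_{nj}\VV^p_{nj0}\big)\nonumber\\
&-\sum_{n=0,2,4}\ \sum_{j\ {\rm odd}}\frac{y_j}{2j+1}\Big[\MM^e_{n,j-1}\big(jZ_{j-1}-W_{j-1}\big)\TT^{e<}_{nj0}\nonumber\\
&\hspace{4.2cm}+\MM^e_{n,j+1}\big((j+1)Z_{j+1}+W_{j+1}\big)\TT^{e>}_{nj0}\Big]\ ,
\label{master}
\end{align}
with $j\le n+1$. This includes the $n=4$ spin-dependent couplings with $j=3,5$, which are absent from \cite{Vargas,S3}. The shifts for \Hbar\ in the same field follow by reversing all angular momenta and the signs of $a$ and $g$.

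Expanding in ${\cal B}$ or $1/{\cal B}$, with $\MM^e_{22}=-\frac12\la p^2-3p_z^2\ra$ in the molecular frame, reproduces the $n\le2$ coefficients of \cite{S3}, apart from one normalisation.\footnote{For $\TT^{0B}_{230}$ we find the prefactor $\sqrt{7/3}$ in place of $\sqrt{7/6}$. Our value agrees with the molecular-frame Hamiltonian (3.37) of \cite{S3}. Setting $\theta=0$ in (3.39) there shows that a factor $\sqrt2$ is lost in the rotation.}

\section{Proton SME couplings and rovibrational energies}\label{s4}

The mixed terms arise in \cite{S3} from writing the proton momenta in Jacobi coordinates. We can avoid this split by using $\bs R=\bs r_1-\bs r_2$ and $\bs r_e-\bs r_2$, whose conjugate momenta are exactly $\bs p_1$ and $\bs p_e$. Then $\bs N=\bs\ell+\bs L$, where $\bs\ell=\bs R\times\bs p_1$ and $\bs L$ is the angular momentum of the electron about proton 2. Unless stated otherwise, $\bs R$-derivatives are taken at fixed $\bs r_e-\bs r_2$.

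The adiabatic state is $\Psi=\Phi\psi$, with $\Phi=\phi(R)Y_{NM}(\hat{\bs R})/R$ and $\phi,\psi$ real. The essential point is that $\bs p_1$ acts on $\psi$ as well as on $\Phi$. We write $\bs P$ for $-i\nabla_{\bs R}$ acting on $\Phi$ alone.

\subsection{Anisotropic moments}

Expand $R\Psi$ in channels $|k\ra$ with definite $\bs L^2=\sL$ and $k=\bs N\cdot\hat{\bs R}$. In this standard body-fixed basis \cite{Pack},
\begin{equation}
p_1^2=-\partial_R^2+\frac{1}{R^2}\big(X+\sL-2k^2-A-A^\dagger\big)\ ,
\label{p2}
\end{equation}
where $A|k\ra=\big[(X-k(k+1))(\sL-k(k+1))\big]^{1/2}|k+1\ra$.

We need $\Lambda\equiv\bs N\cdot\bs p_1=p_1K$. Using $\bs p_1=\frac i2[p_1^2,\bs R]$ and $[\bs N,p_1^2]=0$,
\begin{equation}
\Lambda=\frac i2\,[p_1^2,Rk]=-ik\,\partial_R+\frac{i}{2R}(A-A^\dagger)\ .
\label{Lambda}
\end{equation}
Neither (\ref{p2}) nor (\ref{Lambda}) mixes different $\sL$, and the adiabatic state has $k=0$. It is therefore enough to consider one partial wave $R\Psi=RF\,|0\ra$, for which
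\begin{align}
\Lambda\,RF|0\ra&=\tfrac i2\sqrt{X\sL}\;F\,\big(|1\ra-|{-1}\ra\big)\ ,\nonumber\\
\Lambda^2RF|0\ra&=\tfrac12\sqrt{X\sL}\,\Big[F'\big(|1\ra+|{-1}\ra\big)+\sqrt{X\sL}\,\frac FR\,|0\ra\nonumber\\
&\hspace{2.4cm}-\sqrt{(X-2)(\sL-2)}\,\frac{F}{2R}\big(|2\ra+|{-2}\ra\big)\Big]\ .
\end{align}
Taking norms with the measure $dR$,
\begin{align}
\la\Lambda^2\ra&=\tfrac12X\sL\,\|F\|^2\ ,\nonumber\\
\la p_1^2\Lambda^2\ra&=\tfrac12X\sL\,\Big[\|F'\|^2+(X+\sL-2)\,\|F/R\|^2\Big]\ ,\nonumber\\
\la\Lambda^4\ra&=\tfrac12X\sL\,\Big[\|F'\|^2+\big(\tfrac12X\sL+\tfrac14(X-2)(\sL-2)\big)\|F/R\|^2\Big]\ .
\label{norms}
\end{align}
The derivative terms cancel in the difference, leaving
\begin{equation}
\la\Lambda^4-p_1^2\Lambda^2\ra=\tfrac38\,X(X-2)\,\sL(\sL-2)\,\|F/R\|^2\ .
\end{equation}
The factors of $X$ and $X(X-2)$ are exactly those divided out in (\ref{G}).

Now set $F=\phi\psi/R$ and sum over partial waves. Define three functions of $R$ which depend only on the fixed-nucleus electronic state:
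\begin{gather}
\sg_\perp=\frac{\la\psi|\bs L^2|\psi\ra}{2R^2}\ ,\qquad
\sh=\frac{3\,\la\psi|\bs L^2(\bs L^2-2)|\psi\ra}{8R^4}\ ,\nonumber\\
\sw=\tfrac12\big\|\partial_R(\bs L\psi/R)\big\|^2-\tfrac12\,\sg_\perp''+\tfrac43\,\sh\ .
\label{ghw}
\end{gather}
After one integration by parts, the adiabatic values of (\ref{G}) are $G_2=\la\sg_\perp\ra$, $\widehat G_4=\la\sh\ra$ and $G_4=\Gamma$, where
\begin{equation}
\Gamma=\int dR\,\Big[\sg_\perp\Big(\phi'^2+\frac{X}{R^2}\phi^2\Big)+\sw\,\phi^2\Big]\ .
\end{equation}
Appendix \ref{aA} estimates the non-adiabatic corrections at fixed $(v,N)$. With these, the sum rules become
\begin{align}
\MM^p_{22}&=\MM^p_{20}-3\la\sg_\perp\ra+O(\lambda^2)\ ,\nonumber\\
\MM^p_{42}&=\MM^p_{40}-3\,\Gamma+O(\lambda)\ ,\nonumber\\
\MM^p_{44}&=\MM^p_{40}-10\,\Gamma+\tfrac{35}{3}\la\sh\ra+O(\lambda)\ .
\label{main}
\end{align}
Since $\MM^p_{20}\sim\lambda^{-1}$ and $\MM^p_{40}\sim\lambda^{-2}$, inserting the three-body isotropic moments gives every anisotropic proton moment with relative error $O(\lambda^3)$. The expressions in \cite{Vargas,S3} have relative error $O(\lambda)$.

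As a check, attach a $1s$ electron to proton 1 and let $R$ be large. Then $\sg_\perp=\frac13$, $\sw=\frac53$ and $\sh=1$, so
\begin{equation}
\MM^p_{4j}-\MM^p_{40}=-\tfrac16\,j(j+1)\la P^2\ra-5\qquad(j=2,4)\ .
\end{equation}
The same answer follows by convolving the nuclear momentum distribution with the isotropic $1s$ distribution, which has $\la p^2\ra=1$ and $\la p^4\ra=5$. That isotropic case is the one treated for composite bodies in \cite{Mewes}.

\subsection{Expansion in the rovibrational quantum numbers}

To compare with (\ref{dunham}) we also expand the isotropic moments. Introduce the quantum metric \cite{PV} $\sg_{ab}=\la\partial_a\psi|\partial_b\psi\ra$, whose trace gives the familiar diagonal adiabatic correction. Its component along the bond is $\sg_\parallel$. Its transverse component is the $\sg_\perp$ of (\ref{ghw}), because $(\bs\ell+\bs L)\psi=0$.

Since $\la\psi|\nabla\psi\ra=0$, we have $\|\bs p_1\Psi\|^2=\la P^2\ra+\la{\rm tr}\,\sg\ra$. Together with (\ref{main}), this gives
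\begin{equation}
\MM^p_{2j}=\la P^2\ra+\big\la\sg_\parallel+\big(2-\tfrac12j(j+1)\big)\sg_\perp\big\ra+O(\lambda)\ .
\label{M2}
\end{equation}
In terms of the Jacobi coordinate $\bs r$ of the electron,
\begin{equation}
\sg_{ab}=\tfrac14\la p_ap_b\ra+\la\partial_a\psi|\partial_b\psi\ra_{\bs r\ {\rm fixed}}\ ,
\end{equation}
the cross terms vanishing by the inversion symmetry of $\psi$. The substitution $\VV^e\to\VV^e+\frac12\VV^p$ used in \cite{S1,S3} keeps only the first term. The second is of the same order. The two are equal at large $R$, where both are needed to recover the shift of a hydrogen atom.

At $O(p^4)$, we take the norm of
\begin{equation}
p_1^2\Psi=(P^2\Phi)\psi-2\nabla\Phi\cdot\nabla\psi-\Phi\nabla^2\psi\ .
\end{equation}
Using $\la\psi|\nabla^2\psi\ra=-{\rm tr}\,\sg$, the terms with two derivatives on $\Phi$ are $(4\sg_{ab}+2\delta_{ab}\,{\rm tr}\,\sg)\,\partial_a\Phi^*\partial_b\Phi$. Terms with one derivative contain $\nabla|\Phi|^2$ and can be integrated by parts. Hence, in the adiabatic state,
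\begin{equation}
\MM^p_{40}=\la P^4\ra+\int dR\,\Big[(6\sg_\parallel+4\sg_\perp)\,\phi'^2+(2\sg_\parallel+8\sg_\perp)\frac{X}{R^2}\,\phi^2+\sw_0\,\phi^2\Big]\ ,
\label{M40}
\end{equation}
where $\sw_0(R)$ is independent of $v$, $N$ and $\mu$. The $\sw_0$ term and the non-adiabatic corrections are $O(1)$, and independent of $N$ at that order.

Write the inter-nucleon potential, measured from its minimum, as
\begin{equation}
V_M=\tfrac12\mu\omega_0^2R_0^2\,\xi^2(1+a_1\xi+a_2\xi^2+\ldots)\ ,\qquad \xi=(R-R_0)/R_0\ ,
\end{equation}
and set $x_0=\frac34\lambda(\frac54a_1^2-a_2)$ and $\bar\sg=R_0^2\,\sg(R_0)$. Combining (\ref{main}) and (\ref{M40}) with $\la P^4\ra$ from appendix \ref{aB}, we find
\begin{align}
\MM^p_{4j}=(\mu\omega_0)^2\Big[&\tfrac32\big(u^2+\tfrac14\big)-5x_0u^3+\lambda\big(2uX+z^{(j)}_{10}\,u\big)\nonumber\\
&+\lambda^2\big(X^2+z_{21}\,u^2X+z^{(j)}_{01}\,X\big)+\ldots\Big]\ ,
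\label{M4}
\end{align}
with
\begin{align}
z^{(j)}_{10}&=\tfrac{45}{16}a_2-\tfrac{129}{64}a_1^2+6\bar\sg_\parallel+\big(4-\tfrac12j(j+1)\big)\bar\sg_\perp\ ,\nonumber\\
z^{(j)}_{01}&=-\tfrac98+\tfrac78a_1+\tfrac34a_2-\tfrac7{16}a_1^2+2\bar\sg_\parallel+\big(8-\tfrac12j(j+1)\big)\bar\sg_\perp\ ,\nonumber\\
z_{21}&=\tfrac{15}{2}(1+a_1)+3a_2-\tfrac{15}{4}a_1^2\ .
\label{z}
\end{align}
The dots stand for $N$-independent terms of $O(\lambda^2)$ and terms of $O(\lambda^3)$.

The coefficients $z_{10}$ and $z_{01}$ are the leading $n=4$ proton contributions to $\delta_{\rm SME}$ and $B_{\rm SME}$. In eq.~(4.23) of \cite{S3} they are $0$ and $-219/16$ for every $j$. We see that both depend on the anharmonicity and on the rank, and that the mixed terms enter both at leading order.

\subsection{Numerical estimates}

The spectroscopic constants $\omega_e=2321.7$, $\omega_ex_e=66.2$, $B_e=30.2$ and $\alpha_e=1.68$ in ${\rm cm}^{-1}$ \cite{HH}, with Dunham's relations \cite{Dunham}, give $\mu\omega_0=9.71$, $\lambda=0.0260$, $a_1=-1.71$ and $a_2=2.21$.

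For the electronic functions we again use the two-orbital trial state. Only the orbital on proton 1 contributes to (\ref{ghw}), and on it $\bs L$ acts as $\bs R\times\bs p_e$. Neglecting the $R$-derivatives of $\gamma$ and $I$,
\begin{gather}
\sg_\parallel\simeq\sg_\perp=\frac{\gamma^2}{6(1+I)}=0.175\ ,\nonumber\\
\sh=3\gamma^2\sg_\perp=0.81\ ,\qquad\sw\simeq5\gamma^2\sg_\perp=1.35\ .
\label{est}
\end{gather}
For $j=0,2,4$ respectively, this gives $z_{10}\simeq7.3,\ 5.2,\ 0.3$ and $z_{01}\simeq4.8,\ 2.6,\ -2.3$.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrr}
$(v,N)$&$(0,0)$&$(0,2)$&$(1,0)$&$(1,2)$&$(3,2)$\\ \hline
$\MM^p_{4j}$, eq.~(4.23) of \cite{S3}&70.7&80.2&354&393&1866\\
$\MM^p_{40}$, (\ref{M4}) with $\sg=0$&69.4&84.6&309&347&1253\\
$\MM^p_{40}$, (\ref{M4})&78.0&95.9&335&375&1316\\
$\MM^p_{40}$, three-body \cite{ABK}&79.80&96.91&334.90&374.00&1370.76\\ \hline
$\MM^p_{42}$, (\ref{main})&--&90&--&362&1352\\
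$\MM^p_{44}$, (\ref{main})&--&82&--&344&1317
\end{tabular}
\caption{Proton moments in atomic units. The first three rows use the same spectroscopic constants. The last two use the three-body row and the estimates (\ref{est}).}
\label{tab}
\end{table}

The first four rows of table \ref{tab} test (\ref{M4}) against the variational results, with no fitted parameters. The agreement is about $2\%$ or better for $v\le1$, and it is lost if the mixed terms are removed. At $v=3$ the truncation in $\lambda u$ becomes visible.

The sum rules avoid this truncation. For the last two rows we used $\Gamma\simeq\sg_\perp\la P^2\ra+\sw$, with $\la P^2\ra\simeq6.2,\ 14.7,\ 28$ from (\ref{P2}). A common $30\%$ error in (\ref{est}) would change these entries by up to about $5\%$ for $v=0$ and $1\%$ for $v=3$.

For the measured $(1,0)\to(3,2)$ transition, the change in $\MM^p_{40}$ is $1036$, against $1513$ from the first row. The $j=2$ and $j=4$ moments of the upper level, which set the size of the sidereal signals, are about $1350$ and $1320$, against $1866$.

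\section{Lorentz boosts and transition frequency variations}\label{s5}

Rotations from the Sun-centred (\textsf{SUN}) frame to the \textsf{EXP} frame act by Wigner matrices, as described in \cite{S3}. It remains to find the effect of the laboratory velocity $\bs\beta$, which we keep to first order with $c=1$.

To first order in the couplings, $h_w$ is the spin matrix $-\bar{\mathsf u}\,\hat{\cal Q}\,\mathsf u/2E$, where $\hat{\cal Q}(p)$ is the Lorentz-violating operator in the Dirac Lagrangian \cite{KM}. Here
\begin{equation}
\mathsf u(\bs p,\chi)=\frac{1}{\sqrt{E+m_w}}\begin{pmatrix}(E+m_w)\chi\\ \bs\sigma\cdot\bs p\,\chi\end{pmatrix},\qquad E=\sqrt{p^2+m_w^2}\ .
\end{equation}
The numerator $\bar{\mathsf u}\hat{\cal Q}\mathsf u$ is an observer scalar, whatever the tensor structure of $\hat{\cal Q}$.

A particle with laboratory momentum $\bs p$ has \textsf{SUN} momentum $\bs p'=\bs p+E\bs\beta$. Acting with the spinor boost $1+\frac12\bs\beta\cdot\bs\alpha$ and comparing upper components gives $\mathsf u(\bs p',D\chi)$, where
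\begin{equation}
D=1+\frac i2\,\frac{\bs\sigma\cdot(\bs\beta\times\bs p)}{E+m_w}
\end{equation}
is the Wigner rotation. Thus $E\,h^{\rm lab}(\bs p)=E'D^\dagger h^{\textsf{SUN}}(\bs p')D$. Expanding,
\begin{equation}
\delta\VV=\bs\beta\cdot\nabla_{\bs p}(E\VV)\ ,\qquad
\delta\bs T=(\bs\beta\cdot\nabla_{\bs p})(E\bs T)+\frac{(\bs\beta\times\bs p)\times\bs T}{E+m_w}\ .
\label{boost}
\end{equation}

To put this in spherical form, let $\nu=\bs\beta\cdot\hat{\bs p}$, so that $\nabla_\Omega\nu=\bs\beta_\perp$. Define $\partial_\beta=\nu\,\partial_p+p^{-1}\bs\beta_\perp\cdot\mathsf D$, where $\mathsf D$ is the covariant derivative on the sphere. Resolving (\ref{boost}) along and transverse to $\hat{\bs p}$, and using $p^2/(E+m_w)=E-m_w$,
\begin{align}
\delta T_r&=\partial_\beta(ET_r)-\frac{m_w}{p}\,\bs\beta_\perp\cdot\bs T_\perp\ ,\nonumber\\
\delta\bs T_\perp&=\partial_\beta(E\bs T_\perp)+\frac{m_w}{p}\,\bs\beta_\perp T_r\ .
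\label{split}
\end{align}

Since $\mathsf D^2\nu=-2\nu$, we have $\bs\beta_\perp\cdot\mathsf D=\frac12[\mathsf D^2,\nu]+\nu$. On scalar and tangent-vector harmonics alike, the eigenvalue of $\mathsf D^2$ is $-j(j+1)$ up to a $j$-independent constant. So between a term of degree $n+1$ and rank $j'$ and one of degree $n$ and rank $j$, the operator $\partial_\beta$ acts as $(n+2+\Delta)\,\nu$, where
\begin{equation}
\Delta=\tfrac12\big[j'(j'+1)-j(j+1)\big]\ .
\end{equation}

The remaining angular integrals follow by integrating by parts. Define the matrices in $m,m'$
\begin{equation}
\nu_{jj'}=\la jm|\nu|j'm'\ra\ ,\qquad \tau_j=\la jm|\,{-i}\bs\beta\cdot(\hat{\bs p}\times\nabla_\Omega)\,|jm'\ra\ ,
\end{equation}
and write $Y=Y_{jm}$, $Y'=Y_{j'm'}$. Then
\begin{align}
\int Y^*\,\bs\beta\cdot\nabla_\Omega Y'&=(1+\Delta)\,\nu_{jj'}\ ,\nonumber\\
\int Y'\,\bs\beta\cdot\nabla_\Omega Y^*&=(1-\Delta)\,\nu_{jj'}\ ,\nonumber\\
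\int\nu\,\nabla_\Omega Y^*\cdot\nabla_\Omega Y'&=(\Delta^2-1)\,\nu_{jj'}\ ,\nonumber\\
\int\nu\,\nabla_\Omega Y^*\cdot(\hat{\bs p}\times\nabla_\Omega Y')&=-i\tau_j\,\delta_{jj'}\ .
\end{align}
Finally, for any coupling ${\cal K}$, multiplication by $E$ produces the combination
\begin{equation}
\widetilde{\cal K}_{nj}=m_w{\cal K}_{nj}+\frac{1}{2m_w}{\cal K}_{n-2,j}-\frac{1}{8m_w^3}{\cal K}_{n-4,j}+\ldots\ .
\end{equation}

Projecting (\ref{boost}) and (\ref{split}), the couplings which appear in (\ref{master}) change by
\begin{align}
\delta\VV_{nj}&=\sum_{j'=j\pm1}(n+2+\Delta)\,\nu_{jj'}\,\widetilde\VV_{n+1,j'}\ ,\nonumber\\
\delta\TT^{0B}_{nj}&=\sum_{j'=j\pm1}\nu_{jj'}\Big[(n+2+\Delta)\,\widetilde\TT^{0B}_{n+1,j'}-m_w(1+\Delta)\,s_{j'}\TT^{1B}_{n+1,j'}\Big]\nonumber\\
&\qquad-i\,m_ws_j\,\tau_j\,\TT^{1E}_{n+1,j}\ ,\nonumber\\
\delta\TT^{1B}_{nj}&=\frac{s_j}{2}\sum_{j'=j\pm1}\nu_{jj'}\Big[(n+2+\Delta)(\Delta^2-1)\,s_{j'}\widetilde\TT^{1B}_{n+1,j'}+m_w(1-\Delta)\,\TT^{0B}_{n+1,j'}\Big]\nonumber\\
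&\qquad-\frac i2(n+2)\,s_j^2\,\tau_j\,\widetilde\TT^{1E}_{n+1,j}\ ,
\label{sph}
\end{align}
where $1B$ couplings with $j'=0$ are absent. Rotating these to the \textsf{EXP} frame and inserting them in (\ref{master}) gives the boost-induced variation of every level.

Equation (\ref{sph}) makes no reference to mass dimension or \textsf{CPT} parity. For example, with $\beta_m$ the spherical components of the velocity,
\begin{equation}
\delta\VV_{200}=\frac{5}{\sqrt3}\sum_m\beta_m\Big(m_w\VV_{31m}+\frac{1}{2m_w}\VV_{11m}\Big)\ .
\label{example}
\end{equation}
This is the result found in \cite{S3} for $a_{\mu\nu\lambda}$. It also gives the result for $c_{\mu\nu}$, which looks different only because $c_{31m}=0$ in the minimal SME.\footnote{Equation (\ref{example}) agrees with the Cartesian formula (5.14) of \cite{S3} and the dictionary (5.11). The spherical form (5.17) there should have the opposite sign. In (5.31), we find $\sqrt{42/5}$ in place of $\sqrt{21/5}$ for the coefficient of $a_{33,\pm1}$.}

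It follows that annual variations at $O(\beta)$ measure the non-relativistic couplings with $n=1,3,5$. These include the $1E$ type, which never shifts a level of the ion at rest. Relativistic couplings which give the same non-relativistic ones cannot be distinguished in this way.

\section{Outlook}\label{s6}

We have obtained the SME shifts of the para levels of \Hmol\ and \Hbar\ through $O(p^4)$, for any strength of the Zeeman mixing, together with their variation under boosts. The proton sensitivities follow from known three-body moments and three electronic functions. They differ substantially from the harmonic values for the transition already measured.

The sum rules (\ref{sumrules}) are exact for the non-relativistic Coulomb problem. The error terms in (\ref{main}) are orders in the Born-Oppenheimer expansion, not numerical bounds. We have only estimated the functions (\ref{ghw}), so table \ref{tab} does not yet realise the $O(\lambda^3)$ accuracy of (\ref{main}). Evaluating them with the exact fixed-nucleus wavefunction is the natural next step.

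Section \ref{s2} uses only rotational symmetry and parity. It therefore applies to the ortho levels and to ${\rm HD}^+$, where the same moments also control the nuclear spin-dependent couplings. Equation (\ref{master}) can also be used to check whether a combination of transitions, chosen to cancel systematic shifts, retains its sensitivity to a given coupling.

\appendix

\section{Non-adiabatic corrections}\label{aA}

We use the standard expansion in $\lambda^{1/2}$ at fixed $(v,N)$. Its validity for diatomic Coulomb systems is established in \cite{Hagedorn}, and the leading wavefunction correction is described in \cite{PK}.

In Jacobi coordinates, $H=H_e-\nabla^2/2\mu$ with $H_e\psi=V_M\psi$. Write $\Psi=\Phi\psi+\Psi_\perp$, and let $\Pi$ project orthogonally to $\psi$ at each $\bs R$. The Schr\"odinger equation gives
\begin{equation}
(H_e-V_M)\Psi_\perp=\frac1\mu\,\Pi\Big(\nabla\Phi\cdot\nabla\psi+\tfrac12\Phi\nabla^2\psi\Big)-\Pi\Big(-\frac{\nabla^2}{2\mu}+V_M-E\Big)\Psi_\perp\ .
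\end{equation}
Here $1/\mu=O(\lambda^2)$, and each radial derivative of $\phi$ costs a factor $\lambda^{-1/2}$. The electronic gap is $O(1)$ near $R_0$, while the last term is $O(\lambda)$ relative to $\Psi_\perp$. The equation can therefore be iterated.

The radial part of $\nabla\Phi\cdot\nabla\psi$ has $k=0$, and the angular part has $k=\pm1$. Hence
\begin{equation}
R\Psi=\phi\,\psi+\mu^{-1}\phi'\chi_0+\mu^{-1}\phi\,\chi_1+\ldots\ ,
\end{equation}
where $\chi_0$ has $k=0$ and $\chi_1$ has $k=\pm1$. The $O(\mu^{-1})$ displacement of the potential minimum is absorbed in $\chi_0$. The remainder is $O(\lambda^2)$ for $k=0$ and $O(\lambda^3)$ for $k\ne0$. The Hamiltonian is real in the channel basis, so $\chi_0$ and $\chi_1$ are real.

By (\ref{Lambda}), $-i\Lambda$ is real and its radial derivative acts only on $k\ne0$. Therefore
\begin{align}
-i\Lambda\,R\Psi&=\phi\,\eta_0+\mu^{-1}\phi'\eta_1+O(\lambda^2)\ ,\nonumber\\
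\Lambda^2R\Psi&=\phi'\zeta_0+\phi\,\zeta_1+\mu^{-1}\phi''\zeta_2+O(\lambda^{3/2})\ ,
\end{align}
with real $O(1)$ electronic functions $\eta_i,\zeta_i$. The terms without $\mu^{-1}$ give (\ref{norms}).

Only two types of cross term could exceed the errors stated in (\ref{main}). They are $\mu^{-1}\!\int f\phi\phi'$ in $G_2$, and $\mu^{-1}\!\int f\phi'\phi''$ in $G_4$ and $\widehat G_4$, with $f(R)$ real and smooth. Integrating by parts, they become
\begin{equation}
-\frac{1}{2\mu}\int f'\phi^2=O(\lambda^2)\ ,\qquad-\frac{1}{2\mu}\int f'\phi'^2=O(\lambda)\ .
\end{equation}
All other terms are of these orders or smaller, which gives (\ref{main}).

The same integration by parts shows that the corrections to the isotropic moments are of relative order $\lambda^2$. They are independent of $N$ at that order, for two reasons. The centrifugal term changes $\phi$ only at $O(\lambda^{3/2})$. Also, the angular part of (\ref{p2}), through which alone $\chi_1$ interferes with $\psi$, is $O(\lambda)$ relative to the radial part.

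\section{Nuclear momentum expectation values}\label{aB}

Set $q=(\mu\omega_0)^{1/2}(R-R_0)$ and $\pi=-i\,d/dq$. For $X=0$ the Hamiltonian, in units of $\omega_0$, is $\frac12\pi^2+U$ with
\begin{equation}
U=\tfrac12q^2+b_3q^3+b_4q^4\ ,\qquad b_3=\tfrac12a_1\lambda^{1/2}\ ,\qquad b_4=\tfrac12a_2\lambda\ .
\end{equation}
Its eigenvalues through $O(\lambda)$ are \cite{Dunham}
\begin{equation}
\epsilon=u+b_4\big(\tfrac32u^2+\tfrac38\big)-b_3^2\big(\tfrac{15}{4}u^2+\tfrac7{16}\big)\ .
\end{equation}
The moments $Q_s=\la q^s\ra$ obey the hypervirial relation \cite{SD}
\begin{align}
(s+2)Q_{s+2}={}&2(s+1)\epsilon\,Q_s-(2s+5)b_3Q_{s+3}-(2s+6)b_4Q_{s+4}\nonumber\\
&+\tfrac14s(s^2-1)Q_{s-2}\ .
\label{hyper}
\end{align}
At leading order this gives
\begin{gather}
Q_2=u\ ,\qquad Q_4=\tfrac32u^2+\tfrac38\ ,\qquad Q_6=\tfrac52u^3+\tfrac{25}{8}u\ ,\nonumber\\
Q_1=-3b_3u\ ,\qquad Q_3=-b_3\big(\tfrac{15}{2}u^2+\tfrac78\big)\ ,\qquad Q_5=-b_3\big(\tfrac{35}{2}u^3+\tfrac{95}{8}u\big)\ .
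\end{gather}

On an eigenfunction, $\pi^2$ acts as $2(\epsilon-U)$. Hence $\la\pi^4\ra=4\la(\epsilon-U)^2\ra$. Using (\ref{hyper}) with $s=0,2$ to eliminate $Q_2$ and $Q_4$ where they are needed to $O(\lambda)$,
\begin{align}
\la\pi^4\ra&=\tfrac32\epsilon^2+\tfrac38+\tfrac74b_3(Q_5-uQ_3)-\tfrac12b_4uQ_4+\big(\tfrac32b_4+4b_3^2\big)Q_6\nonumber\\
&=\tfrac32u^2+\tfrac38+b_4\big(\tfrac{15}{2}u^3+\tfrac{45}{8}u\big)-b_3^2\big(\tfrac{75}{4}u^3+\tfrac{129}{16}u\big)\ .
\end{align}
In the same way,
\begin{equation}
\la\pi^2\ra=2\epsilon-u\ ,\qquad\la\{\pi^2,q\}\ra=b_3\big(\tfrac14-3u^2\big)\ ,\qquad\la\{\pi^2,q^2\}\ra=u^2-\tfrac34\ .
\end{equation}

For $X\ne0$,
\begin{equation}
P^2=\mu\omega_0\big[\pi^2+\lambda X(1-2\lambda^{1/2}q+3\lambda q^2+\ldots)\big]\ .
\label{P2op}
\end{equation}
The centrifugal potential moves the minimum to $q=\lambda^{3/2}X$, and changes the curvature there to $1+3(1+a_1)\lambda^2X$. To the order required, $\la\pi^4\ra$ is multiplied by this factor and $\la\pi^2\ra$ by its square root.

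Squaring (\ref{P2op}), the $X$-dependent part of $\la P^4\ra/(\mu\omega_0)^2$ is therefore
\begin{align}
&3(1+a_1)\lambda^2X\big(\tfrac32u^2+\tfrac38\big)+\lambda^2X^2\nonumber\\
&\qquad+\lambda X\Big[2\la\pi^2\ra-2\lambda^{1/2}\la\{\pi^2,q\}\ra+3\lambda\la\{\pi^2,q^2\}\ra\Big]\ .
\end{align}
Inserting the results above gives the $\sg$-independent terms of (\ref{M4}) and (\ref{z}).

With the same accuracy as (\ref{M4}), the expectation value of (\ref{P2op}) itself is
\begin{equation}
\la P^2\ra=\mu\omega_0\Big[u-2x_0u^2+\tfrac18\lambda\big(3a_2-\tfrac74a_1^2\big)+\lambda X+\tfrac92(1+a_1)\lambda^2uX+\ldots\Big]\ .
\label{P2}
\end{equation}
This settles the discrepancy reported in appendix C of \cite{S3} in favour of the scaling argument of \cite{S1}. The term missing from eq.~(C.3) of \cite{S3} is $\frac32a_1\lambda^2uX$ in $\la\pi^2\ra$. It is the change in vibration frequency produced by the cubic potential when the bond is stretched by rotation.

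\end{document}
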